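\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cP{\mathcal{P}}
\def\ol{\overline}
\def\tw{\widetilde{\omega}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Brownian motion in the renormalized inverse-square
Poisson potential: A martingale proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ol V$ be the renormalized inverse-square Poisson potential on $\R^3$,
and let $B_s$ be an independent Brownian motion. We give a short proof that
almost surely, for all $t>0$,
\begin{equation}\tag{$\ast$}
\E_0\exp\bigg\{\theta\int_0^t\ol V(B_s)\,ds\bigg\}\
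\begin{cases}
<\infty & \text{if } 0<\theta\le 1/16,\\
=\infty & \text{if } \theta>1/16.
\end{cases}
\end{equation}
This is a theorem of Chen and Rosi\'nski, completed at $\theta=1/16$ by Nelson
and Soares dos Santos. We replace the spectral estimates and excursion
expansions of the earlier proofs by It\^o's formula, applied to two explicit
functions. The same two estimates yield the integral tests for the growth of
$(\ast)$ as $t\to\infty$, with a correction to one case of the liminf test.
\end{abstract}

\section{Introduction}

A Brownian particle $B_s$ travels in $\R^3$ among the atoms of an independent
Poisson field $\omega(dy)$ of unit intensity, and an atom at $y$ attracts it
through the potential $|x-y|^{-2}$. We write $\P_x,\E_x$ for the motion started
at $x$, and $\P,\E$ for the field. The sum of the individual potentials
diverges, so Chen and Kulik \cite{CK} replaced it by the compensated integral
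$$
\ol V(x)=\int_{\R^3}\frac{\tw(dy)}{|x-y|^2},\qquad \tw(dy)=\omega(dy)-dy .
$$
Our subject is the quenched exponential moment
$$
Z_t=\E_0\exp\bigg\{\theta\int_0^t\ol V(B_s)\,ds\bigg\},\qquad \theta,t>0 .
$$

For the kernel $|x|^{-p}$ on $\R^d$, $d/2<p<d$, the analogous moment is finite
if $p<2$ and infinite if $p>2$ \cite{CK}. Chen and Rosi\'nski \cite{CR}
discovered that in the remaining case, the one above, there is a transition at
$\theta=1/16$. Their proof passes through principal eigenvalues. It localizes
these to small boxes, applies Hardy's inequality in each box, and converts
integrated Feynman--Kac bounds into pointwise ones. A use of H\"older's
inequality excludes $\theta=1/16$. Nelson and Soares dos Santos \cite{NS}
settled that value by a second proof, built on semigroup and resolvent bounds,
a multipolar Hardy inequality, and an expansion of the path into excursions
between islands of Poisson points. They also treat integrable kernels in all
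dimensions $d\ge3$ and the associated parabolic equation, which we do not
discuss.

The purpose of this paper is to prove the transition, boundary value included,
without these tools. One explicit supermartingale bounds the Feynman--Kac
functional from above. The bound is pointwise, it handles all the atoms at
once, and it already contains the cost of leaving a large box. One explicit
submartingale gives a lower bound of the same form. The proof of the transition
needs only It\^o's formula, the Cameron--Martin formula, the fact that $B_s$
does not hit points, the exponential formula for Poisson integrals, and the
Borel--Cantelli lemmas.

Several ideas are borrowed. It was seen in \cite{CR} that $Z_t$ is governed by
tight clusters of more than $(8\theta)^{-1}$ atoms. Counting such clusters in
disjoint regions, and the use of positive correlation for the liminf, come
from there as well. Products of powers of the distances to the poles are
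familiar in the study of multipolar Hardy inequalities
\cite{BDE,CZ,Caz}. Linear exponential weights are the standard route to
off-diagonal bounds \cite{Dav}. The oscillating function in Lemma \ref{sub} is
a classical solution of Euler's equation, and blow-up for a single strong pole
goes back to \cite{BG}. The step that shortens the argument is a cutoff of the
product which tolerates the exponential weight even at the critical coupling
(Lemma \ref{super}).

Section \ref{main} states the theorems and Section \ref{basic} collects four
lemmas. Lower and upper bounds are proved in Sections \ref{lower} and
\ref{upper}. Section \ref{hardy}, which the proofs do not use, explains the
relation to Hardy's inequality.

\section{Main results}\label{main}

\begin{theorem}\label{T1}
Let $\theta>0$. With probability one, simultaneously for all $t>0$,
$$
Z_t<\infty\quad\text{if }\theta\le 1/16,\qquad\qquad
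Z_t=\infty\quad\text{if }\theta>1/16 .
$$
\end{theorem}

This contains \cite[Theorem 2.1]{CR}. Throughout the paper
$$
k=\max\big\{1,\lfloor(8\theta)^{-1}\rfloor\big\}.
$$
Thus $(k+1)\theta>1/8$ in all cases. If $\theta>1/16$ then $k=1$. If
$\theta\le1/16$ then $k\ge2$ and $k\theta\le1/8$, and we put
$$
\alpha=\frac{k+1}{k-1},\qquad \nu=\frac{2}{3(k-1)} .
$$
The letters $c,C$ denote positive finite constants that depend only on $\theta$
and may change from one occurrence to the next. In the next two theorems $l$ is
a positive measurable function, slowly varying at infinity.

\begin{theorem}\label{T2}
Let $0<\theta\le1/16$. With probability one,
$$
\limsup_{t\to\infty}\,t^{-\alpha}l(t)^{-\nu}\log Z_t=
\begin{cases}
0 & \text{if }\displaystyle\int^\infty\frac{dt}{t\,l(t)}<\infty,\\[3mm]
\infty & \text{if }\displaystyle\int^\infty\frac{dt}{t\,l(t)}=\infty .
\end{cases}
$$
\end{theorem}

\begin{theorem}\label{T3}
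Let $0<\theta\le1/16$ and
$$
\lambda_*=\inf\bigg\{\lambda>0:\ \int^\infty e^{-\lambda l(t)}\,\frac{dt}{t}
<\infty\bigg\}\in[0,\infty].
$$
With probability one,
$$
c\,\lambda_*^{-\nu}\le\liminf_{t\to\infty}\,t^{-\alpha}l(t)^{\nu}\log Z_t
\le C\lambda_*^{-\nu}.
$$
In particular the liminf is $\infty$ if the integral converges for every
$\lambda>0$, and it is $0$ if the integral diverges for every $\lambda>0$.
\end{theorem}

These correspond to \cite[Theorems 2.2 and 2.3]{CR}, whose misprints (a
convergence condition and the sign of an exponent) we read according to
\cite[Corollary 2.4]{CR}. There is one difference of substance. When
$0<\lambda_*<\infty$, the liminf is asserted in \cite{CR} to be $0$. That
assertion is false, since by Theorem \ref{T3} the liminf is then positive and
finite. For $l(t)=\log\log t$ this was already shown in \cite{NS}, where
Theorem \ref{T2} is also extended to $\theta=1/16$.

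Here is the idea. A cluster of $k+1$ atoms of diameter $\rho$ rewards the
particle with $\exp\{ct/\rho^2\}$. Reaching it from distance $R$, at speed
$1/\rho$, costs $\exp\{-CR/\rho\}$. So the cluster matters when $R$ is at most
of order $t/\rho$. The expected number of clusters within that distance is of
order
$$
(t/\rho)^3\rho^{3k}=t^3\rho^{3(k-1)} .
$$
Along $\rho=2^{-n}$ this is summable exactly when $k\ge2$, that is, when
$\theta\le1/16$.

\section{Basic estimates}\label{basic}

Let $\cP$ be the set of atoms of $\omega$, let $B(x,r)$ be the open ball, and
let $\tau_R$ be the exit time of $B_s$ from $Q_R=(-R,R)^3$, with $\tau_0=0$.
The potential of the atoms within distance $\rho$ is
$$
V_\rho(x)=\sum_{y\in\cP\cap B(x,\rho)}|x-y|^{-2}.
$$
Almost surely $0\notin\cP$, and then the Brownian path avoids $\cP$. By
Fubini's theorem, two jointly measurable versions of $\ol V$ almost surely
agree off a Lebesgue null set, so they define the same $Z_t$. We use the
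version constructed next.

\subsection{Truncating the Poisson potential}

\begin{lemma}\label{trunc}
The field $\ol V$ has a jointly measurable version such that almost surely, for
all large $n$ and all $x\in Q_{2^{(k+2)n}}\setminus\cP$,
$$
V_1(x)-2^n\le\ol V(x)\le V_{2^{-n}}(x)+(2k+7)4^n .
$$
\end{lemma}

\begin{proof}
For $|x|\le1$ and $|y|\ge2$, Taylor's formula gives
$$
|x-y|^{-2}=|y|^{-2}+2|y|^{-4}\,x\cdot y+g(x,y),\qquad |g(x,y)|\le C|y|^{-4}.
$$
Put $I_0=\int_{|y|\ge2}|y|^{-2}\,\tw(dy)$ and
$I_1=\int_{|y|\ge2}|y|^{-4}y\,\tw(dy)$. Then
$$
\ol V(x)=\int_{|y|<2}\frac{\tw(dy)}{|x-y|^2}+I_0+2x\cdot I_1
+\int_{|y|\ge2}g(x,y)\,\tw(dy).
$$
The two integrals displayed here converge absolutely for all $x\notin\cP$,
$|x|\le1$. So the formula defines a version of $\ol V$ on
$[-\frac12,\frac12)^3$. On this cube, both $|\ol V(x)-V_1(x)|$ and
$\omega(B(x,1))$ are at most
$$
\xi=C\bigg(1+\omega(B(0,2))+|I_0|+|I_1|
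+\int_{|y|\ge2}|y|^{-4}\,\omega(dy)\bigg).
$$
For bounded $f\in L^2(\R^3)$ we have
$\E\exp\int f\,d\tw=\exp\int(e^f-1-f)\,dy<\infty$. Hence each term of $\xi$ has
all exponential moments, and $\P\{\xi>2^n\}\le C\exp\{-2^n\}$. Repeat the
construction on every integer translate of the cube. By a union bound and the
Borel--Cantelli lemma, almost surely for large $n$,
\begin{equation}\label{far}
|\ol V(x)-V_1(x)|\le2^n\quad\text{and}\quad\omega(B(x,1))\le2^n,
\qquad x\in Q_{2^{(k+2)n}}\setminus\cP .
\end{equation}

Next cover $Q_{2^{(k+2)n}}$ by at most $C8^{(k+5/2)n}$ balls of radius
$2^{-n/2}$. The double of such a ball contains $2k+6$ or more atoms with
probability at most $C8^{-(k+3)n}$. By Borel--Cantelli again, for large $n$ we
have $\omega(B(x,2^{-n/2}))\le2k+5$ for all $x\in Q_{2^{(k+2)n}}$. Splitting
the atoms at distance $2^{-n/2}$ from $x$, we get
$$
V_1(x)-V_{2^{-n}}(x)\le(2k+5)4^n+2^n\cdot2^n .
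$$
Together with \eqref{far}, this proves the lemma.
\end{proof}

\subsection{Bounds on Feynman--Kac functionals}

The two lemmas of this subsection do not involve the law of $\omega$.

\begin{lemma}\label{sub}
Let $\gamma>1/8$. There are $M,\eta>0$, depending only on $\gamma$, such that
for all $z\in\R^3$, $\rho>0$ and $t\ge M\rho(|z|+\rho)$,
\begin{equation}\label{sub1}
\E_0\bigg[\exp\bigg\{\int_0^t\frac{\gamma\,ds}{(|B_s-z|+\rho)^2}\bigg\};\
\max_{s\le t}|B_s|\le|z|+M\rho\bigg]\ge e^{\eta t/\rho^2}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling, take $\rho=1$. Let $U(x)=\gamma(|x|+1)^{-2}$. Choose $\beta>0$ with
$\gamma':=\frac18+\frac12\beta^2<\gamma$, then $a\ge1$ with
$\gamma a^2/(a+1)^2>\gamma'$, and put $b=ae^{\pi/\beta}$. On the annulus
$D=\{a<|x|<b\}$ we have $U(x)-\gamma'|x|^{-2}\ge2\eta$ for some $\eta>0$. The
function
$$
u(x)=|x|^{-1/2}\sin\big(\beta\log(|x|/a)\big)
$$
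vanishes on $\partial D$. In $D$ it satisfies $0<u\le1$ and
$\frac12\Delta u=-\gamma'|x|^{-2}u$, so $\frac12\Delta u+Uu\ge2\eta u$. By
It\^o's formula, $u(B_s)\exp\int_0^s(U(B_r)-2\eta)\,dr$, stopped at the exit
time $\sigma$ from $D$, is a submartingale. Fixing any $w\in D$, we obtain
\begin{equation}\label{sub2}
\E_w\bigg[\exp\bigg\{\int_0^tU(B_s)\,ds\bigg\};\ \sigma>t\bigg]
\ge u(w)e^{2\eta t}.
\end{equation}

Now move the center of the annulus from $-w$ to $z$ at unit speed. Write
$z+w=Tv$ with $|v|=1$ and $0\le T\le|z|+b$, and let $\psi_s=(s\wedge T)v-w$.
Take $M\ge2b$, so that $T\le t$. If $\Phi(B)$ denotes the functional averaged
in \eqref{sub1}, the Cameron--Martin formula reads
$$
\E_0\Phi(B)=\E_w\Big[\Phi(B+\psi)\exp\big\{-v\cdot(B_T-w)-T/2\big\}\Big].
$$
On $\{\sigma>t\}$ we have $|B_T-w|\le2b$, and $|B_s+\psi_s|\le|z|+2b$ for
$s\le t$. Also $\psi_s=z$ for $s\ge T$, and $0\le U\le\gamma$. On this event,
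therefore, $\Phi(B+\psi)\ge\exp\{\int_0^tU(B_s)\,ds-\gamma T\}$. By
\eqref{sub2},
$$
\E_0\Phi(B)\ge u(w)\exp\big\{2\eta t-2b-(\gamma+\tfrac12)(|z|+b)\big\}.
$$
If $M$ is large enough, this is at least $e^{\eta t}$ whenever
$t\ge M(|z|+1)$.
\end{proof}

\begin{lemma}\label{super}
There is an absolute constant $\kappa$ with the following property. Let
$k\theta\le1/8$, $\rho>0$ and $0\le r<R$. Suppose that the locally finite set
$\cP$ has no point in $B(0,\rho)$, and at most $k$ points in $B(x,\rho)$ for
every $x\in Q_R$. Then for all $t>0$,
$$
\E_0\bigg[\exp\bigg\{\theta\int_0^tV_\rho(B_s)\,ds\bigg\};\
\tau_r\le t<\tau_R\bigg]
\le6\exp\Big\{\frac{\kappa t}{\rho^2}-\frac r\rho\Big\}.
$$
\end{lemma}

\begin{proof}
By scaling, take $\rho=1$. Fix a smooth function $\phi\ge0$ on $[0,\infty)$
with
$$
\phi(0)=1,\qquad\phi'(0)=2,\qquad\phi=0\ \text{ on }[1,\infty),
$$
and define
$$
f(x)=\int_{|x|}^\infty\frac{\phi(q)}{q}\,dq,\qquad
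F(x)=\frac1{2k}\sum_{y\in\cP}f(x-y).
$$
Then $F$ is nonnegative, smooth off $\cP$, and $F(0)=0$. At $|x|=q$ we have
$|\nabla f|=\phi(q)/q$ and $\Delta f=-(\phi(q)+q\phi'(q))/q^2$.

Let $x\in Q_R\setminus\cP$ and $|v|\le1$. The sums below run over the at most
$k$ points $y\in\cP\cap B(x,1)$, and $q=|x-y|$. The Cauchy--Schwarz inequality
gives $|\nabla F|^2\le\frac1{4k}\sum\phi(q)^2/q^2$. Using also
$\frac12|\nabla F+v|^2\le\frac12|\nabla F|^2+|\nabla F|+\frac12$ and
$\theta\le\frac1{8k}$, we find
\begin{align}
\theta V_1+\tfrac12\Delta F+\tfrac12|\nabla F+v|^2
&\le\frac12+\frac1{8k}\sum
\frac{1-2\phi(q)-2q\phi'(q)+\phi(q)^2+4q\phi(q)}{q^2}\nonumber\\
&=\frac12+\frac1{8k}\sum\bigg[\Big(\frac{\phi(q)-1}{q}\Big)^2
+2\,\frac{2\phi(q)-\phi'(q)}{q}\bigg]\le\kappa .\label{key}
\end{align}
Indeed, $\phi-1$ and $2\phi-\phi'$ vanish at $0$, so the bracket is bounded on
$(0,1)$.

Let $v$ be one of the six vectors $\pm e_1,\pm e_2,\pm e_3$, and put
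$$
Y^v_t=\exp\bigg\{\theta\int_0^tV_1(B_s)\,ds+F(B_t)
+v\cdot B_{t\wedge\tau_r}-\kappa t\bigg\}.
$$
It\^o's formula applies because the path avoids $\cP$. The drift of $Y^v$ is
$$
Y^v_t\Big(\theta V_1+\tfrac12\Delta F
+\tfrac12\big|\nabla F+v\mathbf 1_{\{t<\tau_r\}}\big|^2-\kappa\Big)(B_t),
$$
which by \eqref{key} is nonpositive for $t<\tau_R$. So $Y^v_{t\wedge\tau_R}$ is
a nonnegative local supermartingale, and $\E_0Y^v_{t\wedge\tau_R}\le Y_0^v=1$.
On $\{\tau_r\le t<\tau_R\}$ one of the six vectors has $v\cdot B_{\tau_r}=r$.
Since $F\ge0$, on that event
$$
\exp\bigg\{\theta\int_0^tV_1(B_s)\,ds\bigg\}
\le e^{\kappa t-r}\sum_vY^v_{t\wedge\tau_R}.
$$
Taking expectations finishes the proof.
\end{proof}

\subsection{Clusters of the Poisson field}

For $n\ge1$, call $z\in2^{-n}\Z^3$ a \emph{trap of level $n$} if its ball
$B(z,3\cdot2^{-n})$ contains at least $k+1$ atoms. The probability $p_n$ of
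this event satisfies
$$
c\,8^{-(k+1)n}\le p_n\le C\,8^{-(k+1)n}.
$$
For $j\in\Z$ put $\mu(j,n)=8^{j-(k-1)n}$ and
$$
N_j=\sup\big\{n\ge1:\ Q_{2^{j+n}}\text{ contains a trap of level }n\big\},
\qquad\sup\emptyset=0 .
$$
Let $G(j,n)$ be the event that the ball of some trap of level $n$ lies in the
cube $(2^{j+n-1},2^{j+n})^3$. Then $G(j,n)\subset\{N_j\ge n\}$, and events
$G(j,n)$ with distinct values of $j+n$ are independent.

\begin{lemma}\label{count}
Let $n\ge1$ and $j+2n\ge4$. Then
\begin{equation}\label{G}
\P\big(G(j,n)\big)\ge1-e^{-c\mu(j,n)} .
\end{equation}
If $k\ge2$, then also
\begin{align}
\P\{N_j\ge n\}&\le C\mu(j,n),\label{union}\\
\P\{N_j<n\}&\ge e^{-C\mu(j,n)}.\label{harris}
\end{align}
\end{lemma}

\begin{proof}
Cut the cube defining $G(j,n)$ into $8^{j+2n-4}$ cubes of side $8\cdot2^{-n}$.
Their centers are traps independently, each with probability $p_n$. This gives
\eqref{G}.

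The cube $Q_{2^{j+m}}$ contains at most $8^{j+2m+1}$ points of $2^{-m}\Z^3$,
and for $k\ge2$
$$
\sum_{m\ge n}8^{j+2m+1}p_m\le C\mu(j,n).
$$
This gives \eqref{union}.

The bound \eqref{harris} is needed only in Section \ref{last}. It uses the
Harris inequality \cite[Theorem 20.4]{LP}: if two events $E,E'$ for a Poisson
process are preserved by deleting atoms, then $\P(E\cap E')\ge\P(E)\P(E')$. By
induction and a limit this extends to countably many events. Apply it to the
events ``$z$ is not a trap of level $m$'' for the pairs $(m,z)$ just counted,
and note that $1-p_m\ge e^{-Cp_m}$ because $p_m\le p_1<1$.
\end{proof}

The rest of this subsection serves only Theorems \ref{T2} and \ref{T3}. Let
$k\ge2$. By \eqref{union}, all $N_j$ are finite almost surely. Define
\begin{equation}\label{X}
X_j=\mu(j,N_j),\qquad\text{so that}\qquad
2^j4^{N_j}=2^{j\alpha}X_j^{-\nu}.
\end{equation}
For $x>0$ let $n(j,x)$ be the least integer $n$ with $\mu(j,n)\le x$. Then
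$$
\{X_j\le x\}=\{N_j\ge n(j,x)\},\qquad 8^{1-k}x<\mu\big(j,n(j,x)\big)\le x .
$$
If $j\ge2$ and $x<8^j$, then $n(j,x)\ge1$ and Lemma \ref{count} gives
\begin{equation}\label{tails}
\P\{X_j\le x\}\le Cx,\qquad\P\{X_j>x\}\le e^{-cx},\qquad
\P\{X_j>x\}\ge e^{-Cx}.
\end{equation}
The first two bounds hold trivially for $x\ge8^j$ as well, since $X_j\le8^j$.
By the second, almost surely $X_j\le j$ for large $j$. Hence
\begin{equation}\label{growth}
\liminf_{j\to\infty}\frac{N_j}{j}\ge\frac1{k-1}>\frac1k\qquad\text{a.s.}
\end{equation}

Finally, write $l_j=l(2^j)$. The convergence $l(st)/l(t)\to1$ is uniform for
$s$ in compact subsets of $(0,\infty)$ \cite[Theorem 1.2.1]{BGT}. So
$l(t)/l_j\to1$ as $t\to\infty$ with $j-\log_2t$ bounded. It follows that the
integral in Theorem \ref{T2} converges if and only if $\sum_j1/l_j$ does, and
that $\lambda_*=\inf\{\lambda>0:\sum_je^{-\lambda l_j}<\infty\}$.

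\section{Lower bounds}\label{lower}

Write $j(t)=\lfloor\log_2t\rfloor$.

\begin{lemma}\label{LB}
Let $\theta>0$. There is an integer $h=h(\theta)$ such that almost surely, for
all large $n$ and all $t\in[2^{-n},2^{kn}]$, the following holds. If
$Q_{2^{j(t)-h+n}}$ contains a trap of level $n$, then $\log Z_t\ge c\,t4^n$.
\end{lemma}

\begin{proof}
Take $M,\eta$ from Lemma \ref{sub} with $\gamma=(k+1)\theta$, and choose
$h\ge0$ with $2^h\ge12M$. Let $z$ be the trap and $\rho=3\cdot2^{-n}$. Then
$|z|\le2^{n-h+1}t$, so for large $n$
$$
M\rho(|z|+\rho)\le t/2+9M4^{-n}\le t,\qquad |z|+M\rho<2^{(k+2)n}.
$$
There are $k+1$ atoms in $B(z,\rho)$, and
$q^{-2}\mathbf 1_{\{q<1\}}\ge q^{-2}-1$ for all $q>0$. So Lemma \ref{trunc}
gives
$$
\theta\ol V(x)\ge\frac{\gamma}{(|x-z|+\rho)^2}-\gamma-\theta2^n,
\qquad|x|\le|z|+M\rho,\quad x\notin\cP .
$$
By Lemma \ref{sub}, $\log Z_t\ge t(\eta4^n/9-\gamma-\theta2^n)\ge c\,t4^n$ for
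large $n$.
\end{proof}

\subsection{Lower bound for Theorem \ref{T1}}

Let $\theta>1/16$, so that $k=1$ and $\mu(j,n)=8^j$ does not depend on $n$. By
\eqref{G} and the second Borel--Cantelli lemma, almost surely for every
$j\in\Z$ the event $G(j,n)$ occurs for infinitely many $n$. Given $t>0$, take
$j=j(t)-h$. Lemma \ref{LB} gives $\log Z_t\ge c\,t4^n$ for infinitely many $n$.
Hence $Z_t=\infty$.\qed

\subsection{Lower bound for Theorem \ref{T2}}

Let $\theta\le1/16$. By \eqref{growth}, Lemma \ref{LB} applies with
$n=N_{j(t)-h}$ once $t$ is large. In view of \eqref{X}, almost surely for
large $t$,
\begin{equation}\label{LBX}
\log Z_t\ge c\,t^\alpha X_{j(t)-h}^{-\nu}.
\end{equation}

Suppose $\sum1/l_j=\infty$. Fix $\epsilon>0$ and let $n_j=n(j,\epsilon/l_j)$.
Since $l_{j+1}/l_j\to1$, the sequence $8^jl_j$ eventually increases to
infinity. So $n_j$ is eventually positive and nondecreasing, and the events
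$G(j,n_j)$, for large $j$, are independent. By \eqref{G} their probabilities
are at least $1-e^{-c\epsilon/l_j}$, which is not summable. Hence almost surely
$l_jX_j\le\epsilon$ infinitely often. Thus $\liminf l_jX_j=0$, and by
\eqref{LBX} the limsup in Theorem \ref{T2} is infinite.\qed

\subsection{Lower bound for Theorem \ref{T3}}

By \eqref{LBX} the liminf is nonnegative, so assume $\lambda_*<\infty$ and let
$\lambda>\lambda_*$. By \eqref{tails},
$\P\{X_j>C\lambda l_j\}\le e^{-\lambda l_j}$, which is summable. So almost
surely $X_j\le C\lambda l_j$ for large $j$, and by \eqref{LBX} the liminf is at
least $c\lambda^{-\nu}$. Let $\lambda\downarrow\lambda_*$.\qed

\section{Upper bounds}\label{upper}

In this section $\theta\le1/16$, so $k\ge2$ and $k\theta\le1/8$.

\begin{lemma}\label{UB}
There is an integer $h'=h'(\theta)$ such that almost surely, for all large $n$
and all $t\in[2^{-n},2^{kn}]$, the following holds. If $N_{j(t)+h'}<n$, then
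$\log Z_t\le Ct4^n$.
\end{lemma}

\begin{proof}
Let $K=\kappa+(2k+7)\theta$ and choose $h'$ with $2^{h'-2}\ge K+1$. Put
$R_{n-1}=0$ and $R_m=2^{j(t)+h'+m}$ for $m\ge n$. If $n$ is large, then for all
$m\ge n$ we have $R_m\le2^{(k+2)m}$ and $\omega(B(0,2^{-m}))=0$.

Let $m\ge n$ and $x\in Q_{R_m}$. Rounding the coordinates of $x$ toward zero
gives a point $z\in2^{-m}\Z^3\cap Q_{R_m}$ with
$B(x,2^{-m})\subset B(z,3\cdot2^{-m})$. By hypothesis $z$ is not a trap of
level $m$, so $B(x,2^{-m})$ contains at most $k$ atoms.

The events $\{\tau_{R_{m-1}}\le t<\tau_{R_m}\}$, $m\ge n$, partition the path
space. On the event with index $m$, apply Lemma \ref{trunc} at level $m$, and
then Lemma \ref{super} with $\rho=2^{-m}$. Since
$2^mR_{m-1}\ge(K+1)t4^m$ for $m>n$, we obtain
$$
Z_t\le6\sum_{m\ge n}\exp\big\{Kt4^m-2^mR_{m-1}\big\}
\le6e^{Kt4^n}+6\sum_{m>n}e^{-t4^m}\le e^{Ct4^n}.
$$
The last step uses $t4^m\ge2^m$ for $m\ge n$.
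\end{proof}

\subsection{Upper bound for Theorem \ref{T1}}

By \eqref{union}, almost surely $N_j<\infty$ for every $j\in\Z$. Given $t>0$,
Lemma \ref{UB} therefore applies for all sufficiently large $n$, and
$Z_t<\infty$. This completes the proof of Theorem \ref{T1}.\qed

\subsection{Upper bound for Theorem \ref{T2}}

By \eqref{growth}, Lemma \ref{UB} applies with $n=N_{j(t)+h'}+1$ once $t$ is
large. With \eqref{X} and \eqref{LBX} this shows that almost surely, for
large $t$,
\begin{equation}\label{UBX}
0<\log Z_t\le C\,t^\alpha X_{j(t)+h'}^{-\nu}.
\end{equation}
Suppose $\sum1/l_j<\infty$. For each $A>0$ the probabilities
$\P\{l_jX_j\le A\}\le CA/l_j$ are summable. So $l_jX_j\to\infty$ almost surely,
and by \eqref{UBX} the limsup in Theorem \ref{T2} is zero.\qed

\subsection{Upper bound for Theorem \ref{T3}}\label{last}

We may assume $\lambda_*>0$. Let $0<\lambda<\lambda_*$, and let
$\delta=1/(4C)$ with $C$ as in the third bound of \eqref{tails}. It suffices to
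prove that almost surely
\begin{equation}\label{io}
X_j>\delta\lambda l_j\quad\text{for infinitely many }j .
\end{equation}
Indeed, \eqref{UBX} then bounds the liminf by $C\lambda^{-\nu}$, and we let
$\lambda\uparrow\lambda_*$.

Put $S_L=\{j\ge1:\lambda l_j\le L\}$. Since
$$
\sum_{L\ge1}e^{1-L}\,\#S_L\ge\sum_{j\ge1}e^{-\lambda l_j}=\infty,
$$
there are arbitrarily large integers $L$ with $\#S_L\ge e^{L/2}$. For such an
$L$, choose a set $J\subset S_L$ of $\lceil e^{L/3}\rceil$ integers, all at
least $3L$ and at mutual distances at least $3L$. For $j\in J$ let
$n_j=n(j,\delta L)$, which is positive and nondecreasing in $j$, and let
$$
A_j=Q_{2^{j+n_j+L}}\setminus Q_{2^{j+n_j-L}} .
$$
Let $H_j$ be the event that for every $m\ge n_j$, the set
$Q_{2^{j+m}}\cap A_j$ contains no trap of level $m$. The shells $A_j$,
$j\in J$, are more than $3$ apart, so the events $H_j$ are independent. Also
$H_j\supset\{X_j>\delta L\}$, so $\P(H_j)\ge e^{-L/4}$ by \eqref{tails}.

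Suppose that $H_j$ occurs and $X_j\le\delta L$. Then $Q_{2^{j+m}}\setminus A_j$
contains a trap of some level $m\ge n_j$. If the trap lies in the inner cube of
the shell, then $N_{j-L}\ge n_j$. If it lies outside the outer cube, then
$N_j\ge m>n_j+L$. By \eqref{union},
$$
\P\big(H_j\cap\{X_j\le\delta L\}\big)\le C8^{-L}\mu(j,n_j)\le CL8^{-L}.
$$
Consequently, for any fixed $j_0$ and any such $L\ge j_0$,
\begin{align*}
\P\{X_j\le\delta\lambda l_j\text{ for all }j\ge j_0\}
&\le\P\{X_j\le\delta L\text{ for all }j\in J\}\\
&\le\big(1-e^{-L/4}\big)^{\#J}+CL8^{-L}\,\#J .
\end{align*}
The right side tends to zero as $L\to\infty$. This proves \eqref{io}.\qed

\section{Hardy inequality}\label{hardy}

In \cite{CR,NS} the number $1/8$ enters as the best constant in Hardy's
inequality
$$
\frac18\int_{\R^3}\frac{g(x)^2}{|x|^2}\,dx
\le\frac12\int_{\R^3}|\nabla g(x)|^2\,dx .
$$
Here it entered through the pointwise identity behind that inequality,
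$$
\tfrac12\Delta|x|^{-1/2+i\beta}
=-\Big(\frac18+\frac{\beta^2}2\Big)|x|^{-2}\,|x|^{-1/2+i\beta},\qquad x\ne0 .
$$
For $\beta>0$ the imaginary part is, up to scaling, the function $u$ of Lemma
\ref{sub}. For $\beta=0$ one gets the positive solution $|x|^{-1/2}$. Its
geometric mean over $k$ poles is $\prod_y|x-y|^{-1/(2k)}$, and the function
$e^F$ of Lemma \ref{super} is a cutoff of this product. The weight
$e^{v\cdot x}$ creates an error of order $|x-y|^{-1}$ near each pole. A cutoff
that is flat at the origin would leave this error in \eqref{key}. The slope
$\phi'(0)=2$ cancels it, which is why the values $\theta=1/(8k)$, and in
particular $\theta=1/16$, need no separate treatment.

\end{document}
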